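\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Xf}{X_{\rm free}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of intrinsic freeness]{A short proof of intrinsic
freeness\\for the full spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intrinsic freeness theorem of Bandeira, Boedihardjo, and van Handel
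places every eigenvalue of a self-adjoint Gaussian matrix $X$ near the
spectrum of a deterministic operator $\Xf$. Its proof rests on an
interpolation with large Wigner matrices. A simpler approach, by creation
and annihilation operators, was recently found for the resulting norm bound.
We give a short proof of the full theorem, for matrices of arbitrary mean
and including the interior gaps of the spectrum. The main step is a
finite-dimensional argument which shows that multiplication by $X$ has no
approximate eigenvector of low polynomial degree away from the spectrum of
$\Xf$. The proof also improves the error term: it is negligible when
$v(X)/\sigma(X)\ll(\log d)^{-1/2}$, where the original bound requires
$v(X)/\sigma(X)\ll(\log d)^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian random matrix is specified by its mean and covariance, and one
would like to read off from these data where its eigenvalues lie. In the
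absence of any symmetry or independence, it is not evident that this can be
done. Bandeira, Boedihardjo, and van Handel \cite{BBV23} showed that free
probability provides an answer, under one mild condition on the covariance.
The purpose of this paper is to give a short and elementary proof of their
theorem.

\subsection{Matrix concentration inequalities}

Consider a $d\times d$ random matrix
$$
	X=A_0+\sum_{i=1}^n g_iA_i,
$$
where $A_0,\ldots,A_n$ are self-adjoint and $g_1,\ldots,g_n$ are independent
standard Gaussians. The noncommutative Khintchine inequality of Lust-Piquard
and Pisier \cite[\S 9.8]{Pis03} gives
$\EE\|X-A_0\|\lesssim\sigma(X)\sqrt{\log d}$, where
$\sigma(X)^2=\|\sum_{i\ge1}A_i^2\|$. The logarithm is needed for diagonal
matrices but not for Wigner matrices. Tropp \cite{Tro18} introduced a
parameter that explains this difference by the failure of the $A_i$ to
commute.

\subsection{Free probability}

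Building on this idea and on the work of Haagerup and Thorbj{\o}rnsen
\cite{HT05}, the paper \cite{BBV23} compares $X$ with the operator $\Xf$
in which the $g_i$ are replaced by free semicircular variables. The quality
of the comparison depends on the norm $v(X)^2$ of the covariance matrix of
the entries of $X$, and on a weak variance $\sigma_*(X)^2$. Definitions are
given in Section \ref{sec:main}.

\begin{thm}[{\cite[Theorem 2.1]{BBV23}}]
\label{thm:bbv}
There is a universal constant $C$ so that for every $t\ge0$, with probability
at least $1-e^{-t^2}$,
$$
	\spc(X)\subseteq\spc(\Xf)+
	C\big\{v(X)^{\frac12}\sigma(X)^{\frac12}(\log d)^{\frac34}
	+\sigma_*(X)t\big\}[-1,1].
$$
\end{thm}

At the outer edges of the spectrum, this yields a bound on $\|X\|$. But the
theorem also excludes eigenvalues from the interior gaps of $\spc(\Xf)$, for
any mean $A_0$. It is this stronger statement that is used in \cite{BBV23}
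to prove strong asymptotic freeness and to bound smallest singular values.

The original proof interpolates between $X$ and a model with Wigner matrices
of dimension $N$ in place of the $g_i$. It differentiates high moments of the
resolvent along the interpolation, applies a Gaussian covariance identity,
and bounds the resulting terms by complex interpolation of noncommutative
$L^p$ spaces and an estimate on Tropp's parameter. Voiculescu's theorem is
then used to let $N\to\infty$.

The closest earlier work to ours is due to Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW26}. They view $X$ as an
operator on polynomials in $g_1,\ldots,g_n$, split it into a creation and an
annihilation part, and bound it on polynomials of low degree in the
semidefinite order. For centered $X$, this gives a simple proof of the norm
bound with an improved error term \cite[Theorem 1.6]{BKNPW26}. However, upper
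and lower bounds in the semidefinite order locate only the outer edges of
the spectrum. We know of no earlier proof of Theorem \ref{thm:bbv} itself
that avoids interpolation.

\subsection{Overview of the proof}

We also let $X$ act by multiplication on $\mathbb C^d$-valued functions of
$g_1,\ldots,g_n$. The proof has two steps.

\subsubsection{Polynomials of low degree}

We first show that every polynomial $f$ of degree at most $p$ satisfies
\begin{equation}
\label{eq:intro}
	\|(\lambda-X)f\|_2\ge
	\big\{\mathrm{dist}(\lambda,\spc(\Xf))-2v(X)\sqrt p\big\}\|f\|_2.
\end{equation}
On such polynomials, $\lambda-X$ is close to a self-adjoint matrix
$F(\lambda)$ that comes with an explicit triangular factorization. The
factorization shows that $F(x)$ is invertible for all $x\notin\spc(\Xf)$,
but gives no useful bound on the inverse. The main new observation is that
such a bound follows from monotonicity. The eigenvalues of $F(x)$ increase
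with $x$ at nearly unit speed and can never cross zero, so they must be far
from zero when $x$ is deep inside a gap.

\subsubsection{Truncation}

Suppose $X$ has an eigenvalue in a very short interval around $\lambda$ with
probability $d^{-O(1)}$. The spectral projection on this interval yields an
approximate eigenvector $f$ whose mean has relative size $d^{-O(1)}$.
Damping the Hermite expansion of $f$ turns it into an approximate eigenvector
of degree $p$, at a cost of order $\sigma(X)(\log d)/p+v(X)\sqrt p$. By
\eqref{eq:intro}, $\lambda$ must then be close to $\spc(\Xf)$.

\begin{rem}
The operator viewpoint and the commutation estimate of Lemma \ref{lem:comm}
should be credited to \cite{BKNPW26}; see Proposition 1.3 and Theorem 1.7
there. The factorization is an indefinite version of the completion of the
square that underlies Lehner's formula for $\|\Xf\|$ \cite{Leh99,BKNPW26}.
The truncation adapts the arguments of Shnol \cite[\S 2.4]{CFKS87} and of
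Combes and Thomas \cite{CT73} for Schr\"odinger operators, with the degree
in the role of the distance to the origin.
\end{rem}

\subsection{Organization of this paper}

Section \ref{sec:main} states the results, and Section \ref{sec:prelim}
collects the standard facts that are needed. The two steps of the proof
occupy Sections \ref{sec:low} and \ref{sec:conc}. No result of \cite{BBV23}
or \cite{BKNPW26} is used. Section \ref{sec:disc} comments on what the
method does not give.

\subsection{Notation}

We write $|x|$ for the Euclidean norm of a vector, $\|M\|$ and
$\|M\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms, and $\spc(M)$
for the spectrum. Inner products are linear in the second argument, and
$e_1,\ldots,e_d$ is the coordinate basis of $\mathbb C^d$. Scalars are
identified with multiples of the identity. The notation $a\lesssim b$ means
that $a\le Cb$ with $C$ universal.

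\section{Main results}
\label{sec:main}

Let $d\ge2$ and $A_0,\ldots,A_n\in\M_d(\mathbb C)$. Let $g=(g_1,\ldots,g_n)$
be a standard Gaussian vector in $\mathbb R^n$, and let $s_1,\ldots,s_n$ be a
free semicircular family (see Section \ref{sec:free}). Set
\begin{equation}
\label{eq:model}
	X:=A_0+\sum_{i=1}^n g_iA_i,\qquad\quad
	\Xf:=A_0\otimes\id+\sum_{i=1}^n A_i\otimes s_i.
\end{equation}
From now on, sums over $i$ and $j$ run from $1$ to $n$. The parameters of
\cite{BBV23} are
\begin{gather*}
	\sigma(X)^2:=\Big\|\sum_i A_i^*A_i\Big\|\vee\Big\|\sum_i A_iA_i^*\Big\|,
	\\
	\sigma_*(X)^2:=\sup_{|x|=|y|=1}\sum_i|\langle x,A_iy\rangle|^2,\qquad
	v(X)^2:=\sup_{\|M\|_{\rm HS}\le1}\sum_i|{\tr[A_iM]}|^2.
\end{gather*}
Our bounds are expressed in terms of $u(X):=v(X)\wedge\sigma(X)$ and
$$
	\varepsilon(X):=u(X)^{\frac23}\sigma(X)^{\frac13}(\log d)^{\frac13}
	+u(X)(\log d)^{\frac12}.
$$

\begin{thm}
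\label{thm:main}
Suppose that $A_0,\ldots,A_n$ are self-adjoint. Then
$$
	\PP\big[\spc(X)\subseteq\spc(\Xf)+
	\{C\varepsilon(X)+\sqrt2\,\sigma_*(X)t\}[-1,1]\big]\ge1-e^{-t^2}
$$
for every $t\ge0$, with a universal constant $C$.
\end{thm}

Since $u\le\sigma$ and $u\le v$, we have
$u\le u^{\frac23}\sigma^{\frac13}\le(v\sigma)^{\frac12}$. Therefore
$$
	\varepsilon(X)\lesssim v(X)^{\frac12}\sigma(X)^{\frac12}(\log d)^{\frac12}
	\lesssim v(X)^{\frac12}\sigma(X)^{\frac12}(\log d)^{\frac34},
$$
so Theorem \ref{thm:main} implies Theorem \ref{thm:bbv}. For the same reason,
the following corollary implies \cite[Theorem 1.2 and Corollary 2.2]{BBV23}.

\begin{cor}
\label{cor:norm}
For arbitrary $A_0,\ldots,A_n\in\M_d(\mathbb C)$ and $t\ge0$,
$$
	\PP\big[\|X\|>\|\Xf\|+C\varepsilon(X)+\sqrt2\,\sigma_*(X)t\big]\le e^{-t^2}
$$
and $\EE\|X\|\le\|\Xf\|+C\varepsilon(X)$, with a universal constant $C$.
\end{cor}

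When $A_0=0$ and $X$ is self-adjoint, the bound on $\EE\|X\|$ is that of
\cite[Theorem 1.6]{BKNPW26} up to the constant. Theorem \ref{thm:main} thus
extends the rate found there to the whole spectrum and to arbitrary means.

\section{Preliminaries}
\label{sec:prelim}

Until Section \ref{sec:pfcor}, the matrices $A_0,\ldots,A_n$ are self-adjoint,
and we drop the argument $X$ from the parameters. We assume $\sigma>0$, and
hence $u>0$, as otherwise $X=A_0$ and there is nothing to prove. Define
$$
	\Delta(x):=\mathrm{dist}(x,\spc(\Xf)),\qquad\quad
	S(B):=\sum_i A_iBA_i
$$
for $x\in\mathbb R$ and $B\in\M_d(\mathbb C)$. The function $\Delta$ is
$1$-Lipschitz, and $S(B)\ge0$ if $B\ge0$.

\subsection{Free probability}
\label{sec:free}

Let $\mathcal W$ be the set of finite words in the letters $1,\ldots,n$,
including the empty word $\varnothing$. Define $l_i\delta_\omega:=\delta_{i\omega}$
on $\ell^2(\mathcal W)$. The operators $s_i:=l_i+l_i^*$ form a free
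semicircular family for the state
$\langle\delta_\varnothing,\cdot\,\delta_\varnothing\rangle$, which is faithful
on the $C^*$-algebra they generate \cite[\S 2.6]{VDN92}. All realizations
with a faithful state give the same spectrum for $\Xf$
\cite[Lectures 3--4]{NS06}, so we may work with this one.

The only property of $\Xf$ that we need is the matrix Dyson equation
\cite{Leh99,HT05}. We include its proof, as we use it at real points in
the gaps of the spectrum.

\begin{lem}
\label{lem:dyson}
There is a smooth function $G$ on $\mathbb R\setminus\spc(\Xf)$, whose values
are invertible self-adjoint $d\times d$ matrices, such that
$$
	G(x)^{-1}=x-A_0-S(G(x)),\qquad
	\|G(x)\|\le\frac1{\Delta(x)},\qquad
	0\le -G'(x)\le\frac1{\Delta(x)^2}.
$$
\end{lem}

\begin{proof}
Let $Vy:=y\otimes\delta_\varnothing$ for $y\in\mathbb C^d$, and set
$G(x):=V^*(x-\Xf)^{-1}V$. As $-G'(x)=V^*(x-\Xf)^{-2}V$, the two bounds
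are immediate. Sorting the nonempty words by their last letter splits
$\mathcal W$ into $\{\varnothing\}$ and $n$ copies of $\mathcal W$.
In this decomposition,
$$
	\Xf\simeq\begin{bmatrix}A_0&R\\R^*&\Xf^{\oplus n}\end{bmatrix},\qquad
	R=\begin{bmatrix}A_1V^*&\cdots&A_nV^*\end{bmatrix}.
$$
Both $x-\Xf$ and its lower right block are invertible. Thus the Schur
complement $x-A_0-S(G(x))$ of that block is invertible, with inverse $G(x)$.
\end{proof}

\subsection{Matrix parameters}

By duality, $v$ and $\sigma_*$ are the best constants in
\begin{equation}
\label{eq:dual}
	\Big\|\sum_i c_iA_i\Big\|_{\rm HS}\le v|c|,\qquad
	\Big\|\sum_i c_iA_i\Big\|\le\sigma_*|c|\qquad(c\in\mathbb C^n).
\end{equation}
In particular, $\sigma_*\le v$, while $\sigma_*\le\sigma$ by Cauchy--Schwarz.
These facts do not require self-adjointness. Moreover,
$\sum_i|A_iy|^2=\sum_{a,i}|\langle e_a,A_iy\rangle|^2\le d\sigma_*^2|y|^2$, so
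\begin{equation}
\label{eq:parm}
	\sigma d^{-\frac12}\le\sigma_*\le u.
\end{equation}

\subsection{Gaussian analysis}

Let $\cH$ be the Hilbert space of $\mathbb C^d$-valued functions of $g$ with
norm $\|f\|_2:=(\EE|f|^2)^{\frac12}$. Denote by $\cP_p\subset\cH$ the
finite-dimensional space of polynomials of degree at most $p$, and put
$\cH_0:=\cP_0$ and $\cH_k:=\cP_k\ominus\cP_{k-1}$. Then
$\cH=\bigoplus_{k\ge0}\cH_k$, and constant matrices preserve each $\cH_k$.

On polynomials, the adjoint of $\partial_i:=\partial/\partial g_i$ is
$\partial_i^*=g_i-\partial_i$. We use the following standard properties of
Hermite expansions \cite{Jan97}: $\partial_i^*$ maps $\cH_k$ to $\cH_{k+1}$,
$\partial_i$ maps $\cH_{k+1}$ to $\cH_k$ and vanishes on $\cH_0$, and
\begin{equation}
\label{eq:ccr}
	\partial_i\partial_j^*=\delta_{ij}+\partial_j^*\partial_i,\qquad\quad
	\sum_i\|\partial_if\|_2^2\le p\|f\|_2^2\quad\text{for }f\in\cP_p.
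\end{equation}
Multiplication by $X$ therefore acts on polynomials as
$$
	X=A_0+L+L^*,\qquad\quad L:=\sum_iA_i\partial_i^*,\qquad
	L^*=\sum_iA_i\partial_i.
$$

We also need Gaussian concentration about the median \cite[Chapter 2]{Led01}.

\begin{lem}
\label{lem:gconc}
If $\phi:\mathbb R^n\to\mathbb R$ is $K$-Lipschitz and $m$ is a median of
$\phi(g)$, then $\PP[\phi(g)>m+\sqrt2Kt]\le e^{-t^2}$ for all $t\ge0$.
\end{lem}

\section{Polynomials of low degree}
\label{sec:low}

This section proves \eqref{eq:intro}, with $u$ in place of $v$.

\subsection{Commutation}

The free analogue $\sum_iA_i\otimes l_i$ of $L$ satisfies $L^*BL=S(B)$ exactly,
because $l_i^*l_j=\delta_{ij}$. In low degree, $L$ nearly does so as well.

\begin{lem}
\label{lem:comm}
For all $B\in\M_d(\mathbb C)$ and $f,h\in\cP_p$,
$$
	\big|\EE\langle Lh,BLf\rangle-\EE\langle h,S(B)f\rangle\big|
	\le u^2p\,\|B\|\,\|h\|_2\|f\|_2.
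$$
In particular, $L:\cP_p\to\cP_{p+1}$ and its adjoint $L^*:\cP_{p+1}\to\cP_p$
have norm at most $\sigma+u\sqrt p$.
\end{lem}

\begin{proof}
By the first part of \eqref{eq:ccr}, the difference on the left equals
$\EE\,\Gamma$, where
$$
	\Gamma:=\sum_{i,j}\langle x_j,A_iBA_jy_i\rangle,\qquad
	x_j:=\partial_jh,\qquad y_i:=\partial_if.
$$
Write $|x|^2=\sum_j|x_j|^2$ and $|y|^2=\sum_i|y_i|^2$. By the second part of
\eqref{eq:ccr} and Cauchy--Schwarz, it suffices to show that
$|\Gamma|\le u^2\|B\||x||y|$ pointwise. On the one hand,
$$
	|\Gamma|\le\|B\|\sum_{i,j}|A_ix_j||A_jy_i|\le\sigma^2\|B\||x||y|.
$$
On the other hand, let $Y_b:=\sum_i\langle e_b,y_i\rangle A_i$ and
$Z_a:=\sum_j\langle x_j,e_a\rangle A_j$ for $1\le a,b\le d$. Then
$\Gamma=\sum_{a,b}\langle Y_b^*e_a,BZ_ae_b\rangle$, so \eqref{eq:dual} gives
$$
	|\Gamma|\le\|B\|\Big(\sum_b\|Y_b\|_{\rm HS}^2\Big)^{\frac12}
	\Big(\sum_a\|Z_a\|_{\rm HS}^2\Big)^{\frac12}\le v^2\|B\||x||y|.
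$$
The last assertion follows by taking $B=\id$ and $h=f$.
\end{proof}

\subsection{Monotonicity}

The next proposition is the heart of the proof.

\begin{prop}
\label{prop:gap}
For all $\lambda\in\mathbb R$, $p\ge1$, and $f\in\cP_p$,
$$
	\|(\lambda-X)f\|_2\ge\{\Delta(\lambda)-2u\sqrt p\}\,\|f\|_2.
$$
\end{prop}

\begin{proof}
Put $\delta:=\Delta(\lambda)$ and $r:=u\sqrt p$. We may assume $\delta>2r$.
All operators in this proof act on the finite-dimensional space $\cP_{p+1}$.
Let $Q$ be the orthogonal projection onto $\cP_p$, and let $T:=LQ$. Then
$(A_0+T+T^*)f=Xf$ for $f\in\cP_p$, and Lemma \ref{lem:comm} states that
\begin{equation}
\label{eq:T}
	\|T^*BT-S(B)Q\|\le r^2\|B\|\qquad\text{for all }B\in\M_d(\mathbb C).
\end{equation}
For real $x\notin\spc(\Xf)$, define the self-adjoint operator
\begin{align}
\label{eq:factor}
	F(x)&:=(\id-G(x)T)^*\,G(x)^{-1}\,(\id-G(x)T)\\
\label{eq:expand}
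	&\phantom{:}=x-(A_0+T+T^*)+T^*G(x)T-S(G(x)),
\end{align}
where the second line follows from Lemma \ref{lem:dyson}.

The operator $G(x)T$ maps $\cH_k$ to $\cH_{k+1}$ for $k\le p$ and vanishes on
$\cH_{p+1}$, so it is nilpotent. Thus $F(x)$ is invertible by \eqref{eq:factor}.
Next, differentiate \eqref{eq:expand} and write $B:=-G'(x)\ge0$. As $S(B)\ge0$
commutes with $Q$, \eqref{eq:T} yields
$$
	F'(x)=\id+S(B)(\id-Q)-\{T^*BT-S(B)Q\}\ge1-\frac{r^2}{\Delta(x)^2}.
$$
Let $s:=\delta-r$. On the interval $[\lambda-s,\lambda+s]$ we have
$\Delta(x)\ge\delta-|x-\lambda|\ge r$. Integrating over each half of this
interval gives
$$
	F(\lambda-s)+\kappa\le F(\lambda)\le F(\lambda+s)-\kappa,\qquad
	\kappa:=\int_r^\delta\Big(1-\frac{r^2}{y^2}\Big)dy
	=\delta-2r+\frac{r^2}{\delta}.
$$
Now let $\mu_k(x)$ be the $k$th largest eigenvalue of $F(x)$. If
$|\mu_k(\lambda)|<\kappa$, the min-max principle would give
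$\mu_k(\lambda-s)<0<\mu_k(\lambda+s)$. This is impossible, as $\mu_k$ is
continuous and does not vanish on $[\lambda-s,\lambda+s]$. Hence
$\|F(\lambda)f\|_2\ge\kappa\|f\|_2$ for all $f\in\cP_{p+1}$.

Finally, for $f\in\cP_p$, \eqref{eq:T} and \eqref{eq:expand} imply
\begin{equation}
\label{eq:close}
	\|F(\lambda)f-(\lambda-X)f\|_2\le r^2\|G(\lambda)\|\,\|f\|_2
	\le\frac{r^2}{\delta}\|f\|_2.
\end{equation}
The conclusion follows as $\kappa-r^2/\delta=\delta-2r$.
\end{proof}

\begin{rem}
If $\lambda$ lies to the right of $\spc(\Xf)$, then $G(\lambda)>0$, and so
$F(\lambda)>0$. Taking $\delta=r$ in \eqref{eq:close} then shows directly that
the compression of $X$ to $\cP_p$ is at most $\max\spc(\Xf)+2u\sqrt p$. This is
the type of estimate used in \cite{BKNPW26}. In an interior gap $G(\lambda)$ is
indefinite, and monotonicity takes the place of positivity.
\end{rem}

\section{Concentration of the spectrum}
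\label{sec:conc}

\subsection{Truncation}

We next show that an approximate eigenvector whose mean is not too small can
be replaced by one of low degree.

\begin{lem}
\label{lem:trunc}
Let $\lambda\in\mathbb R$ and $\alpha,\eta>0$. Suppose that a bounded function
$f\in\cH$ satisfies
$$
	\|f\|_2=1,\qquad|\EE f|\ge2\alpha,\qquad\|(\lambda-X)f\|_2\le\eta.
$$
Then for every integer $p\ge\log(1/\alpha)$, there is a nonzero $h\in\cP_p$ with
$$
	\|(\lambda-X)h\|_2\le
	\Big\{\frac\eta\alpha+8(\sigma+u\sqrt p)\frac{\log(1/\alpha)}{p}\Big\}\|h\|_2.
$$
\end{lem}

\begin{proof}
Note that $\alpha\le\frac12$, and that $\theta:=p^{-1}\log(1/\alpha)\in(0,1]$.
Let $\Phi$ be the contraction of $\cH$ that multiplies $\cH_k$ by
$$
	w_k:=(e^{-\theta k}-\alpha)_+,
$$
and set $h:=\Phi f$. As $w_k=0$ for $k\ge p$, we have $h\in\cP_p$. Write $f_k$
for the component of $f$ in $\cH_k$, with $f_{-1}:=0$. Since $f_0=\EE f$, we
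have $\|h\|_2\ge(1-\alpha)|\EE f|\ge\alpha$.

Testing against elements of $\cH_k$ shows that the component of $Xf$ in
$\cH_k$ is $A_0f_k+Lf_{k-1}+L^*f_{k+1}$. Therefore
$$
	Xh-\Phi Xf=L\sum_{k<p}c_kf_k-L^*\sum_{k<p}c_kf_{k+1},\qquad
	c_k:=w_k-w_{k+1}.
$$
For $0\le k<p$, we have
$$
	0\le c_k=(e^\theta-1)(w_{k+1}+\alpha)\le2\theta(w_{k+1}+\alpha)
	\le2\theta(w_k+\alpha).
$$
By orthogonality, each of the two sums above has norm at most
$2\theta\|h+\alpha f\|_2\le4\theta\|h\|_2$. Lemma \ref{lem:comm} now gives
$\|Xh-\Phi Xf\|_2\le8\theta(\sigma+u\sqrt p)\|h\|_2$. We conclude by writing
$$
	(\lambda-X)h=\Phi(\lambda-X)f-(Xh-\Phi Xf),
$$
where the first term has norm at most $\eta\le(\eta/\alpha)\|h\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let
$$
	D:=\max_{x\in\spc(X)}\Delta(x),
$$
and let $m$ be a median of $D$. By Weyl's inequality and \eqref{eq:dual}, $D$
is a $\sigma_*$-Lipschitz function of $g$. In view of Lemma \ref{lem:gconc},
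we need only show that $m\lesssim\varepsilon(X)$.

We first locate a short interval that is likely enough to contain an
eigenvalue. As $\EE\|X-A_0\|^2\le\tr\sum_iA_i^2\le d\sigma^2$, Markov's
inequality shows that
$$
	\PP\big[D\ge m\text{ and }\|X-A_0\|\le2\sigma\sqrt d\,\big]\ge\tfrac14.
$$
On this event, $X$ has an eigenvalue $x$ with $\Delta(x)\ge m$ in the set
$\spc(A_0)+2\sigma\sqrt d\,[-1,1]$. This set is covered by $4d^5$ intervals
of length $\eta:=\sigma d^{-7/2}$. One of these intervals, say $I$, must
therefore contain a point $\lambda$ with $\Delta(\lambda)\ge m$ and satisfy
$$
	\EE\tr1_I(X)\ge\PP[\spc(X)\cap I\ne\varnothing]\ge\frac1{16d^5}.
$$
Choose a coordinate vector $e_a$ with
$q:=\EE\langle e_a,1_I(X)e_a\rangle\ge\frac1{16d^6}$, and define
$$
	f:=q^{-\frac12}\,1_I(X)e_a.
$$
As $1_I(X)$ is the spectral projection of $X$ on $I$, we have
$$
	\|f\|_2=1,\qquad
	|\EE f|\ge\langle e_a,\EE f\rangle=q^{\frac12}\ge\frac1{4d^3},\qquad
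	\|(\lambda-X)f\|_2\le\eta.
$$

Thus Lemma \ref{lem:trunc} applies with $\alpha:=(2d)^{-3}$. For this choice,
$\eta/\alpha=8\sigma d^{-\frac12}\le8u$ by \eqref{eq:parm}. Let
$\beta:=\log(1/\alpha)=3\log(2d)$. Applying Proposition \ref{prop:gap} to the
polynomial $h$ of Lemma \ref{lem:trunc}, we obtain
$$
	m\le\Delta(\lambda)\le2u\sqrt p+8u+8(\sigma+u\sqrt p)\frac\beta p
	\le18u\sqrt p+\frac{8\sigma\beta}p
$$
for every integer $p\ge\beta$. The choice
$p=\lceil\beta+(\sigma\beta/u)^{\frac23}\rceil$ yields
$$
	m\le18u\sqrt{\beta+1}+26u^{\frac23}(\sigma\beta)^{\frac13}
	\lesssim\varepsilon(X),
$$
where we used $d\ge2$. This proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:norm}}
\label{sec:pfcor}

Let $\breve X$ be the model \eqref{eq:model} of dimension $2d$ with the
self-adjoint coefficients
$$
	\breve A_k:=\begin{bmatrix}0&A_k\\A_k^*&0\end{bmatrix},\qquad0\le k\le n.
$$
Then $\|\breve X\|=\|X\|$, $\|\breve X_{\rm free}\|=\|\Xf\|$, and
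$\sigma(\breve X)=\sigma(X)$. The characterization \eqref{eq:dual} gives
$\sigma_*(\breve X)\le\sigma_*(X)$ and $v(\breve X)\le\sqrt2\,v(X)$, so that
$\varepsilon(\breve X)\lesssim\varepsilon(X)$. The tail bound follows by
applying Theorem \ref{thm:main} to $\breve X$. Integrating it and using
$\sigma_*(X)\le u(X)\lesssim\varepsilon(X)$ gives the bound on $\EE\|X\|$.\qed

\section{Discussion and further questions}
\label{sec:disc}

\subsection{Sharp inequalities}

We have $\varepsilon(X)\ll\sigma(X)$ as soon as
$v(X)\ll\sigma(X)(\log d)^{-\frac12}$, and this threshold cannot be improved.
Indeed, let $X$ be block-diagonal with independent $k\times k$ real symmetric
blocks, whose entries on and above the diagonal are independent centered
Gaussians of variance $1/k$. Then $\sigma(X)=1$, $v(X)\le\sqrt{2/k}$, and
$\|\Xf\|=2$. But the largest diagonal entry of $X$ is of order
$\sqrt{(\log d)/k}$, which exceeds $3$ with high probability when $k$ is a
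small multiple of $\log d$.

It is asked in \cite[\S 8.2.1]{BBV23} whether the error in the norm bound can
be reduced to $Cv(X)\sqrt{\log d}$. We do not settle this question.
Proposition \ref{prop:gap} has an error of this order when $p$ is of order
$\log d$. The additional term in $\varepsilon(X)$ is due to the truncation,
which forces us to take $p$ larger.

\subsection{Reverse bounds on the spectrum}

Like Theorem \ref{thm:bbv}, our result is a one-sided inclusion. The reverse
inclusion was proved by Bandeira, Cipolloni, Schr\"oder, and van Handel
\cite{BCSV24}, with the error term of Theorem \ref{thm:bbv}. We have not
reproved it, nor the two-sided bounds on moments and Stieltjes transforms in
\cite[\S 2.2]{BBV23}. It would be interesting to know whether the reverse
inclusion holds with error $\varepsilon(X)$, and whether it has an equally
short proof.

\end{document}
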